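\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem*{theo*}{Theorem}

\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{\textbf{A short proof of a characterization of projective spaces and quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof that projective spaces and quadrics can be recognized from the tensor powers of their tangent bundle. Results of this kind go back to Kobayashi and Ochiai \cite{KO} and to Wahl \cite{Wah}. Their history is told in \cite{ADK}, where Araujo, Druel and Kov\'acs settle a conjecture of Beauville with the following theorem.

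\begin{theo*}[{\cite[Theorems 1.1 and 6.3]{ADK}}]
Let $L$ be an ample line bundle on a complex projective manifold $X$, and let $p\geq 1$. If $\wedge^pT_X\otimes L^{-p}$ has a nonzero section, or if $\rho(X)=1$ and $T_X^{\otimes p}\otimes L^{-p}$ has a nonzero section, then $X$ is a projective space or a quadric.
\end{theo*}

Paris removed the condition on the Picard number, and it is his theorem that we reprove.

\begin{theo}[{\cite[Th\'eor\`eme 1.1]{Par}}]\label{theo:1}
Let $L$ be an ample line bundle on a smooth complex projective variety $X$ of dimension $n\geq 1$. If
\[
H^0(X,T_X^{\otimes p}\otimes L^{-p})\neq 0
\]
for some $p\geq 1$, then $(X,L)$ is isomorphic to $(\P^1,\O(2))$, to $(\P^n,\O(1))$, or to $(Q_n,\O(1))$ with $Q_n\subset\P^{n+1}$ a smooth quadric.
\end{theo}

The proof in \cite{Par} is an induction on the dimension. It uses Miyaoka's uniruledness criterion, rationally connected quotients, a study of quadric bundles, and the case $\rho(X)=1$ from \cite{ADK}. Druel and Paris \cite{DP} follow the same route to treat determinants of ample vector bundles, and the recent generalization \cite{GK} is deduced from their result. We use none of these ingredients, nor Wahl's theorem. The theorem of \cite{ADK} above and that of Wahl (the case $p=1$) are therefore reproved as well.

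We work with the maximal destabilizing subsheaf $\F\subset T_X$. If $\F=T_X$, the Hilbert polynomial reduces the theorem to that of Kobayashi and Ochiai. Otherwise $\F$ is a foliation with algebraic leaves, and the leaves through the points of a general curve $C$ form a family $W\to C$ with a tautological section $\sigma$. A first vanishing theorem shows that $W$ is a projective bundle. Because the relation ``to lie on the same leaf'' is symmetric, the Khovanskii--Teissier inequality then determines the slope of $\F$ and the numerical class of $\sigma$. If the leaves have a common point, $X$ is a projective space. If not, $\sigma$ meets every divisor of $W$. The given tensor then lifts to $W$ without poles, which a second vanishing theorem forbids.

The companion result of Paris is obtained along the way.

\begin{theo}[{\cite[Th\'eor\`eme 1.2]{Par}}]\label{theo:2}
With $X$ and $L$ as above, if $H^0(X,T_X^{\otimes p}\otimes L^{-k})\neq 0$ for some integers $k>p\geq 1$, then $(X,L)\cong(\P^n,\O(1))$.
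\end{theo}

The closest earlier work is that of H\"oring \cite{Hor1,Hor2}, which builds on \cite{BM,KSCT}. The idea of studying adjoint bundles on $W$ along $\sigma$ is his. Using the minimal model program and the positivity of Schur polynomials, he bounds the slope of $\F$, which implies Theorem \ref{theo:2}. He also proves a weak form of Theorem \ref{theo:1} for normal varieties, in which birational images of projective bundles remain as a possible case \cite[Theorem 1.1, Corollary 1.4]{Hor2}. What we add is a direct identification of the leaves, the symmetry argument, and the treatment of that remaining case.

\textit{Organization of the text.} Section 2 lists the classical results we quote and gives three ways of recognizing projective spaces. The two vanishing theorems occupy Section 3, and Theorems \ref{theo:2} and \ref{theo:1} are proved in Section 4.

\textit{Conventions and notation.} Varieties are complex, irreducible and reduced. The points of $\P(E)$ are the hyperplanes in the fibres of $E$. Intersection numbers are written in parentheses, so $L^n$ is a line bundle and $(L^n)$ is an integer. For a vector bundle $V$ on a curve, $\mu(V)=\deg V/\rk V$, and $\mu_{\max}(V)$ is the largest slope of a nonzero subsheaf.

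\section{Preliminary results}

Apart from basic tools such as Bertini's theorems and resolution of singularities, we rely on the following five results.

\begin{enumerate}
\item[(A)] \emph{Semistability.} On a smooth projective curve, a stable bundle of degree $0$ is unitary flat \cite{NS}. Tensor products and symmetric powers of semistable bundles are semistable, and $\mu_{\max}$ is additive under tensor products \cite[Theorem 3.1.4]{HL}. On a polarized manifold $(X,L)$, the Harder--Narasimhan filtration of a torsion-free sheaf commutes with restriction to a general complete intersection curve of members of $|L^m|$, for $m$ sufficiently large and divisible (\cite{MR}, \cite[Theorem 7.1.1]{HL}).

\item[(B)] \emph{Kodaira vanishing, in the form of Grauert and Riemenschneider} \cite[\S 2]{GR}. If $Y$ is a projective manifold, $M$ a semiample and big line bundle and $U$ a unitary flat bundle, then $H^i(Y,\omega_Y\otimes M\otimes U)=0$ for $i>0$. (The bundle $M\otimes U$ is Nakano semipositive, and Nakano positive on a dense open set.)

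\item[(C)] \emph{Kobayashi--Ochiai} \cite{KO}. Let $M$ be an ample line bundle on a projective variety $Z$ of dimension $r$. If $(M^r)=1$ and $h^0(Z,M)\geq r+1$, then $(Z,M)\cong(\P^r,\O(1))$. If $Z$ is smooth and $\omega_Z\cong M^{-r}$, then $(Z,M)\cong(Q_r,\O(1))$, which for $r=1$ means $(\P^1,\O(2))$.

\item[(D)] \emph{Khovanskii--Teissier} \cite[\S 1.6]{Laz}. Let $L_1,L_2$ be nef line bundles on a projective variety of dimension $N$, and let $a_i=(L_1^i\cdot L_2^{N-i})$. Then $a_j^{\,k-i}\geq a_i^{\,k-j}a_k^{\,j-i}$ for $i<j<k$. In particular $a_j\geq\min(a_i,a_k)$ for $i\leq j\leq k$.

\item[(E)] \emph{Generic smoothness for rational curves} \cite[II.3.11]{Kol}. Let $x$ be a point of a projective manifold $X$. For $y$ outside a countable union of proper subvarieties, $f^*T_X$ is ample for every morphism $f:\P^1\to X$ whose image contains $x$ and $y$.
\end{enumerate}

The first two lemmas are due to Fujita (see \cite[Theorem 2.2]{Fuj2} and \cite[Corollary 5.4]{Fuj1}), and the third is also well known. We include their short proofs.

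\begin{lem}\label{lem:1}
Let $M$ be an ample line bundle on a normal projective variety $Z$ of dimension $r\geq 1$, and let $\nu:Z'\to Z$ be a resolution. If $H^0(Z',\omega_{Z'}\otimes\nu^*M^t)=0$ for $1\leq t\leq r$, then $(Z,M)\cong(\P^r,\O(1))$.
\end{lem}

\begin{proof}
Put $\delta=(M^r)$. By (B), the polynomial $P(t)=\chi(\omega_{Z'}\otimes\nu^*M^t)$ equals $h^0(\omega_{Z'}\otimes\nu^*M^t)$ for $t\geq 1$. Hence
\[
P(t)=\frac{\delta}{r!}(t-1)\cdots(t-r).
\]
Comparing the coefficient of $t^{r-1}$ with Riemann--Roch gives $(K_{Z'}\cdot\nu^*M^{r-1})=-(r+1)\delta$. Since $P(r+1)=\delta>0$, there is an effective divisor $B\in|\omega_{Z'}\otimes\nu^*M^{r+1}|$. It satisfies $(B\cdot\nu^*M^{r-1})=0$, so it is $\nu$-exceptional and $\nu_*\O(B)=\O_Z$. Therefore $\delta=P(r+1)=h^0(\O_Z)=1$ and $h^0(Z,M)=P(r+2)=r+1$. We conclude by (C).
\end{proof}

\begin{lem}\label{lem:2}
Let $\pi:W\to C$ be a morphism from a normal projective variety onto a smooth curve, and let $M$ be a $\pi$-ample line bundle. If the general fibre, polarized by $M$, is $(\P^r,\O(1))$, then $(W,M)\cong(\P(E),\O(1))$ over $C$, with $E=\pi_*M$.
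\end{lem}

\begin{proof}
By flatness, every fibre $Z$ has pure dimension $r$ and $M$-degree $1$, so it is irreducible and generically reduced. As a Cartier divisor on a normal variety it has no embedded points, so it is reduced. Semicontinuity gives $h^0(Z,M|_Z)\geq r+1$, and $(Z,M|_Z)\cong(\P^r,\O(1))$ by (C). By base change, $\pi^*E\to M$ is onto and defines a morphism $W\to\P(E)$. It is an isomorphism on every fibre, hence an isomorphism.
\end{proof}

\begin{lem}\label{lem:3}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$, and let $x\in X$. Suppose that a general point of $X$ is joined to $x$ by a morphism $f:\P^1\to X$ with $\deg f^*L=1$. Then $(X,L)\cong(\P^n,\O(1))$.
\end{lem}

\begin{proof}
Let $f$ join $x$ to a very general point $y$. The bundle $f^*T_X$ is ample by (E), and it contains $T_{\P^1}=\O(2)$, so its degree is at least $n+1$. For $t\leq n$ the bundle $f^*(\omega_X\otimes L^t)$ thus has negative degree. Every section of $\omega_X\otimes L^t$ then vanishes at $y$, and so is zero. Lemma \ref{lem:1} applies.
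\end{proof}

\section{Two vanishing theorems}

Both theorems of this section concern fibrations over a smooth projective curve $C$. The first will supply the hypothesis of Lemma \ref{lem:1}. Its proof combines two known devices: taking the leading term along a subvariety (see \cite{BM}, and \cite[Theorem 1.7]{XZ} for direct images), and Koll\'ar's way of deducing the positivity of a direct image from a vanishing theorem \cite{Kol2}.

\begin{theo}\label{theo:3}
Let $W$ be a projective manifold of dimension $r+1\geq 2$, and let $M$ be a semiample and big line bundle on $W$. Let $\pi:W\to C$ be a morphism with a section $\sigma\subset W$ whose normal bundle $N$ is semistable, with $\mu(N)\geq (M\cdot\sigma)$. Then a general fibre $Z$ satisfies
\[
H^0(Z,\omega_Z\otimes M^t|_Z)=0\qquad\text{for }1\leq t\leq r.
\]
\end{theo}

\begin{proof}
Suppose that this fails for some $t$. Then the vector bundle $V=\pi_*(\omega_{W/C}\otimes M^t)$ is nonzero. Let $k\geq 0$ be the order of vanishing along $\sigma$ of the evaluation map $\pi^*V\to\omega_{W/C}\otimes M^t$. Since $\omega_{W/C}|_\sigma\cong\det N^*$, the leading term is a nonzero map
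\[
V\longrightarrow \Sym^kN^*\otimes\det N^*\otimes M^t|_\sigma .
\]
The target is semistable of slope $t(M\cdot\sigma)-(k+r)\mu(N)\leq 0$. So $V$ has a nonzero quotient bundle of degree $\leq 0$.

Choose such a quotient $Q$ of least rank. By elementary modifications, embed $Q$ as a subsheaf in a bundle $U$ of the same rank and of degree $0$. Let $U'$ be a nonzero quotient bundle of $U$ of smaller rank. The image of $V$ in $U'$ has the same rank as $U'$, and it has positive degree by the choice of $Q$. Hence $\deg U'>0$. This shows that $U$ is stable, and so unitary flat by (A). Serre duality, the Leray spectral sequence and (B) now give
\[
\Hom(V,U)^*\cong H^1(C,\omega_C\otimes V\otimes U^*)\hookrightarrow H^1(W,\omega_W\otimes M^t\otimes\pi^*U^*)=0 .
\]
This is absurd, since $V\to Q\subset U$ is nonzero.
\end{proof}

The second theorem is a special case of \cite[Th\'eor\`eme 3.1]{Par}. We give a different, direct proof.

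\begin{theo}\label{theo:4}
Let $E$ be an ample vector bundle of rank $r+1\geq 2$ on $C$, and let $W=\P(E)$. Then $H^0(W,T_{W/C}^{\otimes p}\otimes\O(-p))=0$ for all $p\geq 1$.
\end{theo}

\begin{proof}
By the Euler sequence, the fibre of $T_{W/C}\otimes\O(-1)$ at a hyperplane $H\subset E_c$ is $H^*$. A section $s$ thus assigns to each $H$ a $p$-linear form $s_H$ on $H$. Fix $i_1,\dots,i_p\in\{1,\dots,r\}$ and consider, on the total space of $E^{\oplus r}$, the function
\[
(v_1,\dots,v_r)\longmapsto s_{\langle v_1,\dots,v_r\rangle}(v_{i_1},\dots,v_{i_p}).
\]
It is regular where the $v_i$ are independent. The complement of this locus has codimension $2$, so the function extends to the whole space. Being homogeneous of degree $p$, it is a section of the dual of the ample bundle $\Sym^p(E^{\oplus r})$, and is therefore zero. This holds for all $i_1,\dots,i_p$, so $s=0$.
\end{proof}

\section{Proof of the results}

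Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$. Let $\F\subset T_X$ be the maximal destabilizing subsheaf with respect to $L$, and set
\[
r=\rk\F,\qquad \lambda=\frac{(c_1(\F)\cdot L^{n-1})}{r\,(L^n)} .
\]
Since $\F$ is saturated, it is a subbundle of $T_X$ on an open set $X_0$ whose complement has codimension at least $2$.

By a \emph{general curve} we mean the intersection $C$ of $n-1$ general members of $|L^m|$, where $m$ is as in (A) and may be taken as large as we wish. If $n=1$ we take $C=X$. General curves lie in $X_0$, and their union contains a dense open subset of $X$. Put $d=(L\cdot C)$. By (A), the bundle $\F|_C$ is semistable, and
\begin{equation}\label{eq:slopes}
\mu(\F|_C)=\mu_{\max}(T_X|_C)=\lambda d,\qquad \mu_{\max}\big((T_X/\F)|_C\big)<\lambda d\quad\text{if }r<n .
\end{equation}
We shall use repeatedly that a bundle on $X_0$ with $\mu_{\max}<0$ on general curves has no nonzero holomorphic section. For instance,
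\begin{equation}\label{eq:lambda}
H^0(X,T_X^{\otimes p}\otimes L^{-k})\neq 0\quad\Longrightarrow\quad\lambda\geq k/p .
\end{equation}

\subsection{The family of leaves}

\emph{Throughout this subsection we assume that $\lambda\geq 1$ and $r<n$.}

The Lie bracket induces a section of $\F^*\otimes\F^*\otimes T_X/\F$ on $X_0$, which vanishes by (\ref{eq:slopes}). By the Frobenius theorem, $\F$ is locally on $X_0$ the kernel of $d\varphi$ for a holomorphic submersion $\varphi$ to $\mathbb{C}^{n-r}$. The germ of
\[
\{(y,z):\varphi(y)=\varphi(z)\}
\]
at a point of the diagonal does not depend on $\varphi$. These germs glue to a connected, locally closed complex submanifold $\Lambda\subset X_0\times X_0$ of dimension $n+r$. It contains the diagonal $\Delta\cong X_0$, with normal bundle $\F|_{X_0}$.

Let $\Gamma\subset X\times X$ be the Zariski closure of $\Lambda$. By the identity theorem, $\Gamma$ is irreducible and is the Zariski closure of any nonempty open subset of $\Lambda$. In particular \emph{$\Gamma$ is invariant under the exchange of the two factors}.

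The next lemma is the algebraicity criterion of Bogomolov--McQuillan \cite{BM} and Bost \cite{Bos}, in the form used by Campana and P\u{a}un \cite{CP}. In our situation their count of sections takes a few lines.

\begin{lem}\label{lem:4}
The variety $\Gamma$ has dimension $n+r$.
\end{lem}

\begin{proof}
Sections of $(L\boxtimes L)^j$ on $\Gamma$ restrict injectively to $\Lambda$. Filtering them by their order of vanishing along $\Delta$, we get
\[
h^0\big(\Gamma,(L\boxtimes L)^j\big)\leq\sum_{k\geq 0}h^0(X_0,\Sym^k\F^*\otimes L^{2j}),
\]
where the right side counts holomorphic sections. The terms with $k>2j$ vanish by (\ref{eq:slopes}).

To bound the others, fix $a>0$ such that $\F\otimes L^a$ has $r$ generically independent sections. They give an injection $\F^*\hookrightarrow(L^a)^{\oplus r}$. So on $X_0$ the sheaf $\Sym^k\F^*\otimes L^{2j}$ embeds in a sum of $\binom{k+r-1}{r-1}$ copies of $L^{ak+2j}$, whose sections extend to $X$ by Hartogs' theorem. Each term with $k\leq 2j$ is therefore $O(j^{r-1}j^n)$, and the sum is $O(j^{n+r})$. As $L\boxtimes L$ is ample, $\dim\Gamma\leq n+r=\dim\Lambda$.
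\end{proof}

Let $\tilde\Gamma$ be the normalization of $\Gamma$, with projections $q_1,q_2:\tilde\Gamma\to X$. By the lemma, $\Lambda$ is at each of its points a smooth analytic branch of $\Gamma$. It therefore lifts to an open subset of $\tilde\Gamma$ in the classical topology. For a general curve $C$, set
\[
W=q_1^{-1}(C),\qquad \pi=q_1|_W:W\to C,\qquad g=q_2|_W:W\to X,\qquad M=g^*L .
\]
By Bertini's theorems, $W$ is irreducible and normal, of dimension $r+1$. The morphism $(\pi,g):W\to C\times X$ is finite, so $M$ is $\pi$-ample.

The diagonal $\Delta\subset\Lambda$ gives a section $\sigma\subset W$ of $\pi$, on which $g$ is the inclusion of $C$. Since $\pi$ has a section, its Stein factorization is trivial, so its general fibre $Z$ is a normal variety. The local equations of $\Lambda$ show that, near $\sigma$, the morphism $\pi$ is smooth and $g$ maps its fibres locally isomorphically onto leaves. In other words,
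\begin{equation}\label{eq:near}
dg:T_{W/C}\xrightarrow{\ \sim\ }g^*\F\quad\text{on a classical neighbourhood of }\sigma .
\end{equation}
In particular the normal bundle of $\sigma$ is $\F|_C$, and $(M\cdot\sigma)=d$.

\begin{prop}\label{prop:1}
We have $\lambda=1$, and $(W,M)\cong(\P(E),\O(1))$ for a vector bundle $E$ of rank $r+1$ on $C$. Moreover $(D\cdot\sigma)=(D\cdot M^r)$ for every divisor $D$ on $W$.
\end{prop}

\begin{proof}
On $\tilde\Gamma$, put $L_1=q_1^*L$, $L_2=q_2^*L$ and $a_i=(L_1^i\cdot L_2^{n+r-i})$. The symmetry of $\Gamma$ gives $a_r=a_n$. Since $r\leq n-1$, it follows from (D) that $a_{n-1}\geq a_n$. As $W$ is cut out by $n-1$ members of $|L_1^m|$, we obtain
\begin{equation}\label{eq:lower}
(M^{r+1})=m^{n-1}a_{n-1}\ \geq\ m^{n-1}a_n=d\,(M^r\cdot Z)\ \geq\ d .
\end{equation}
In particular the semiample bundle $M$ is big.

Take a resolution of $W$ which is an isomorphism over the smooth locus, hence near $\sigma$. Theorem \ref{theo:3} applies to it, because $\F|_C$ is semistable of slope $\lambda d\geq d$. Its general fibre is a resolution of $Z$, so $(Z,M|_Z)\cong(\P^r,\O(1))$ by Lemma \ref{lem:1}. Lemma \ref{lem:2} then gives $(W,M)\cong(\P(E),\O(1))$.

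The Euler sequence restricts on $\sigma$ to
\[
0\to(\F^*\otimes L)|_C\to E\to L|_C\to 0 .
\]
Hence $(M^{r+1})=\deg E=d+r(1-\lambda)d\leq d$. Together with (\ref{eq:lower}), this forces $\lambda=1$ and $(M^{r+1})=d$.

Finally, $(D\cdot\sigma)=(D\cdot M^r)$ holds for $D=M$, where both sides equal $d$, and for $D=Z$, where both equal $1$. These two classes generate the divisors of $\P(E)$ modulo numerical equivalence.
\end{proof}

\subsection{Proof of Theorem \ref{theo:2}}

\begin{proof}[Proof of Theorem \ref{theo:2}]
By (\ref{eq:lambda}) we have $\lambda>1$, so $r=n$ by Proposition \ref{prop:1}. For $t\leq n$, the bundle $\omega_X\otimes L^t$ then has $L$-degree $(t-n\lambda)(L^n)<0$, and has no nonzero section. Lemma \ref{lem:1} gives the result.
\end{proof}

\subsection{Proof of Theorem \ref{theo:1}}

To use Theorem \ref{theo:4} we need $E$ to be ample. The only obstruction is a point common to the closures of all the leaves, a phenomenon familiar from the work of Araujo and Druel on Fano foliations \cite{AD}.

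\begin{prop}\label{prop:2}
Assume that $\lambda\geq 1$, that $r<n$, and that $(X,L)\not\cong(\P^n,\O(1))$. Then, for $m$ large enough, the bundle $E$ of Proposition \ref{prop:1} is ample.
\end{prop}

\begin{proof}
Choose $b$ such that $\Gamma$ is cut out in $X\times X$ by sections of $L^b\boxtimes L^b$, and take $m>b$. The restriction $H^0(X,L^b)\to H^0(C,L^b|_C)$ is injective: at each of the $n-1$ successive cuts, the kernel consists of sections of the anti-ample bundle $L^{b-m}$.

It suffices to show that $g$ is finite, since $M=g^*L$ is then ample. Suppose that $g$ contracts a curve to a point $x$. This curve dominates $C$, because $(\pi,g)$ is finite, so $C\times\{x\}\subset\Gamma$. The equations of $\Gamma$ restrict on $X\times\{x\}$ to sections of $L^b$ that vanish on $C$. These sections are zero, and so $X\times\{x\}\subset\Gamma$.

A general point $y\in X$ lies on some general curve. By Proposition \ref{prop:1} for that curve, the fibre $q_1^{-1}(y)$, polarized by $q_2^*L$, is $(\P^r,\O(1))$. It contains a point over $(y,y)$ and a point over $(y,x)$. The line through these two points gives a morphism $f:\P^1\to X$ joining $y$ to $x$, with $\deg f^*L=1$. By Lemma \ref{lem:3} we get $(X,L)\cong(\P^n,\O(1))$, which was excluded.
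\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:1}]
Let $s$ be a nonzero section of $T_X^{\otimes p}\otimes L^{-p}$, and assume that $(X,L)\not\cong(\P^n,\O(1))$. By (\ref{eq:lambda}) we have $\lambda\geq 1$.

\medskip
$\bullet$ \textbf{First case: $r=n$.}

By Lemma \ref{lem:1}, the bundle $\omega_X\otimes L^t$ has a nonzero section for some $t\leq n$. Its $L$-degree is $(t-n\lambda)(L^n)\leq 0$. So $t=n$ and the section vanishes nowhere. Thus $\omega_X\cong L^{-n}$, and $(X,L)\cong(Q_n,\O(1))$ by (C). For $n=1$ this is $(\P^1,\O(2))$.

\medskip
$\bullet$ \textbf{Second case: $r<n$.}

We derive a contradiction. Choose a general curve $C$ with $s|_C\neq 0$. By Propositions \ref{prop:1} and \ref{prop:2}, we have $\lambda=1$ and $(W,M)\cong(\P(E),\O(1))$ with $E$ ample.

Since $\lambda=1$, it follows from (\ref{eq:slopes}) that each of the bundles
\[
T_X^{\otimes (i-1)}\otimes(T_X/\F)\otimes T_X^{\otimes (p-i)}\otimes L^{-p},\qquad 1\leq i\leq p,
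\]
has $\mu_{\max}<0$ on general curves. The image of $s$ in each of them therefore vanishes on $X_0$. This means that $s|_{X_0}$ is a section of $\F^{\otimes p}\otimes L^{-p}$.

Let $W_0\subset W$ be the Zariski open set on which $dg$ makes $T_{W/C}$ a subbundle of $g^*T_X$. It contains $\sigma$, by (\ref{eq:near}). Again by (\ref{eq:near}), the section $g^*s$ takes its values in the subbundle $T_{W/C}^{\otimes p}\otimes M^{-p}$ near $\sigma$. By the identity theorem it does so on all of $W_0$. It is nonzero, since it restricts to $s|_C$ on $\sigma$.

As $M$ is ample, Proposition \ref{prop:1} gives $(D\cdot\sigma)=(D\cdot M^r)>0$ for every prime divisor $D\subset W$. So every prime divisor meets $\sigma$, and $W\setminus W_0$ has codimension at least $2$. Hence $g^*s|_{W_0}$ extends to a nonzero section of $T_{W/C}^{\otimes p}\otimes M^{-p}$ on $W$, contrary to Theorem \ref{theo:4}.
\end{proof}

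\end{document}
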